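\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\RN{\mathbb{R}^N}
\def\W{\mathbf{W}}
\def\mm{\mathfrak{m}}
\def\Lip{\operatorname{Lip}}
\def\wloc{W^{1,p}_{\rm loc}(\Omega)}

\begin{document}

\title[A sharp superposition principle]{A sharp superposition principle for $p$-Laplace equations with mixed singular nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem
\[
-\Delta_p u=\frac{f}{u^\gamma}+gu^q\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
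\]
in a bounded $C^2$ domain, with $\gamma\ge0$, $0\le q<p-1$ and nonnegative, locally bounded data. If $p=2$, it is solvable as soon as it is solvable with each of the two terms alone. We prove that this fails for every $p\neq2$ and in every such domain, and we find the exact threshold: the implication holds for solutions with boundary modulus $\omega$ if and only if $\omega$ satisfies the Dini condition. Otherwise the mixed equation may have no positive supersolution at all. We also show that, for $p\ne2$, integrability of $f$ against $\operatorname{dist}(x,\partial\Omega)^\alpha$ does not ensure existence for some $\alpha<p-1$. The results include the equation $-\Delta_pu=f+g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the solvability of
\begin{equation}\label{pb}
\begin{cases}
\displaystyle -\Delta_p u=\frac{f}{u^\gamma}+gu^q & \text{in }\Omega,\\
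u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\RN$, $N\ge2$, is a bounded domain of class $C^2$, $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ with $1<p<\infty$, $\gamma\ge0$ and $0\le q<p-1$. The data $f,g$ are nonnegative and locally bounded. They need not be integrable, so that existence depends on their behaviour as $\delta(x):=\operatorname{dist}(x,\partial\Omega)$ tends to zero.

\medskip

Each term of \eqref{pb} has its own theory. For $f\equiv0$, existence and uniqueness go back to \cite{bros}, and unbounded coefficients are treated in \cite{bo1}. For $g\equiv0$, classical solutions are found in \cite{crt,lm} and weak ones in \cite{bo,op}. For both problems Hara \cite{h1} relates solvability in generalized energy classes to trace inequalities, and in \cite{h2} he builds barriers for data which blow up at the boundary.

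\medskip

When both terms are present, Durastanti and Oliva \cite{do} prove a comparison principle for finite energy solutions, and they obtain such solutions when $f$ and $g$ lie in suitable Lebesgue spaces; see \cite{eov} for anisotropic operators. Their existence theorems for $q<p-1$ have a simple form: one hypothesis takes care of $f$, another takes care of $g$, and nothing is asked of the pair. This raises the question of a general \emph{superposition principle}. Is \eqref{pb} solvable whenever the purely singular and the purely sublinear problems are?

\medskip

For $\gamma=q=0$ this is a question on the class of the data $h\geq0$ for which $-\Delta_pu=h$ has a nonnegative solution. If $p=2$, this class is described by $\int_\Omega h\delta<\infty$, the condition on which the theory of very weak solutions is built \cite{bcmr,dr}. For $p\neq2$ the search for a substitute goes back at least to \cite{bv}; see the discussion in \cite{h1}. In the interior of $\Omega$, and in the whole of $\RN$, solutions are controlled from both sides by the Wolff potential \cite{km}, which is additive up to a constant. This is the basis of the sharp theory of sublinear problems in $\RN$ \cite{cv}, and it suggests a positive answer.

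\medskip

We prove two results. The first one decides exactly when superposition holds (Theorem \ref{main}). It always holds for $p=2$. For $p\ne2$, it holds for solutions with boundary modulus $\omega$ if and only if
\begin{equation}\label{dini}
\int_0^1\frac{\omega(t)}{t}\,dt<\infty .
\end{equation}
If \eqref{dini} fails, there are $f,g$ such that the two separate problems have solutions continuous up to the boundary, while the mixed equation has no positive supersolution, whatever its boundary behaviour. Hence, for $p\neq2$, no pair of separate conditions on $f$ and on $g$ characterizes the solvability of \eqref{pb}.

The second result concerns weighted integrability. The power $\delta^{-s}$ is an admissible right hand side exactly when $s<p$, which points to $\int_\Omega h\delta^\alpha<\infty$, for some $\alpha<p-1$, as a sufficient condition. Theorem \ref{weight} shows that for every $p\neq2$ it is not sufficient, even if $h\le\delta^{-p}$.

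\medskip

The counterexamples start from the discovery by Wolff \cite{wo}, extended to $p<2$ by Lewis \cite{le}, that the limit at infinity of a periodic $p$-harmonic function in a half-plane may differ from the mean of its boundary values. Wolff added such oscillations at separated scales to disprove the Fatou theorem; see also \cite{alv}. The closest earlier work is that of Llorente, Manfredi and Wu \cite{lmw}, who used his method to show that $p$-harmonic measure in the half-plane is not additive on null sets. From these papers we take the ideas of superposing oscillations and of stopping them when they grow too large.

In those constructions each frequency is chosen large enough in terms of all the previous ones. That is too sparse to reach \eqref{dini}, or to gain a power of $\delta$: one has to use a fixed proportion of all the dyadic scales. We therefore work with frequencies in geometric progression, and we paste together exact solutions in thin boundary layers, with strict inequalities at the interfaces, so that the errors of different scales do not add up.

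\medskip

Section \ref{S2} contains the statement of the superposition principle and the proof of its positive part. Section \ref{S3} is devoted to nonexistence.

\subsection{Notation and standard facts}

We write $\chi_E$ for the characteristic function of $E$, and $\Omega_t=\{x\in\Omega:\delta(x)<t\}$. A \emph{datum} is a nonnegative function in $L^\infty_{\rm loc}(\Omega)$ which is not a.e.\ zero. A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,1]$ such that $\omega(t)\to0$ and $\omega(2t)/\omega(t)\to1$ as $t\to0$. We set
\[
\theta=\frac{p-1}{p-1+\gamma}\le1,\qquad \sigma=\frac{p-1}{p-1-q}\ge1,
\]
so that $(1-\theta)(p-1)=\gamma\theta$ and $(\sigma-1)(p-1)=q\sigma$. The positive constants $c,C$ do not depend on the indices of sequences. Differential inequalities are meant in the weak sense.

We use the following facts without further mention (see \cite{hkm,lu,to}). The weak comparison principle holds, and a nontrivial nonnegative supersolution is locally bounded away from zero. Bounded solutions with bounded right hand side satisfy interior H\"older estimates for the gradient, and H\"older estimates up to $C^2$ portions of the boundary on which their values are Lipschitz. For $h$ bounded, the inequality $-\Delta_pu\ge h$ is preserved by finite minima and by locally uniform limits. If $u>0$ and $-\Delta_pu\ge h\ge0$, then
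\begin{equation}\label{chain}
-\Delta_p(u^s)\ge s^{p-1}u^{(s-1)(p-1)}h\qquad(0<s\le1),
\end{equation}
and the opposite inequality holds for $s\ge1$ if $u$ is bounded and $-\Delta_pu=h$.

Finally, the Wolff potential of a measure $\mu\geq0$ is
\[
\W^\mu(x,r)=\int_0^r\Big(\frac{\mu(B(x,t))}{t^{N-p}}\Big)^{\frac1{p-1}}\frac{dt}{t}.
\]
By the theorem of Kilpel\"ainen and Mal\'y (\cite{km}, and \cite[Chapter 21]{hkm} for all $p>1$), if $u\ge0$ is continuous and $-\Delta_pu=\mu\geq0$ in $B(x,3r)$, then
\begin{equation}\label{KM}
c_0^{-1}\W^\mu(x,r)\le u(x)\le c_0\inf_{B(x,r)}u+c_0\W^\mu(x,2r),\qquad c_0=c_0(N,p).
\end{equation}

\section{The superposition principle}\label{S2}

We refer to \eqref{pb} as $P(f,g)$, and we allow one of the two functions to be zero.

\begin{defin}
A \emph{positive supersolution} of $P(f,g)$ is a function $u\in\wloc$, positive a.e., such that $fu^{-\gamma}+gu^q\in L^1_{\rm loc}(\Omega)$ and
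\[
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\ge\int_\Omega(fu^{-\gamma}+gu^q)\varphi\qquad\text{for all }0\le\varphi\in C^1_c(\Omega).
\]
It is a \emph{solution} if equality holds, $u\in C(\overline\Omega)$ and $u=0$ on $\partial\Omega$.
\end{defin}

\begin{defin}
Let $\omega$ be a modulus. A pair of data $(f,g)$ is \emph{$\omega$-admissible} if $P(f,0)$ and $P(0,g)$ have solutions $u_1$ and $u_2$, respectively, such that
\[
u_1\le C\omega(\delta)^\theta,\qquad u_2\le C\omega(\delta)^\sigma\qquad\text{in }\Omega .
\]
\end{defin}

The exponents reflect the homogeneities of the two problems: $u_1^{1/\theta}$ and $u_2^{1/\sigma}$ scale with the data as the solution of $-\Delta_pu=h$ does. Our main result is the following.

\begin{theorem}[Superposition principle]\label{main}
Let $\omega$ be a modulus. Problem $P(f,g)$ has a solution for every $\omega$-admissible pair $(f,g)$ if and only if $p=2$ or $\omega$ satisfies \eqref{dini}.
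\end{theorem}

The proof for $p=2$ makes no use of $\omega$, and so we also obtain:

\begin{corollary}
The solvability of $P(f,0)$ and $P(0,g)$ implies that of $P(f,g)$, for all data $f,g$, if and only if $p=2$.
\end{corollary}

\begin{remark}
For $p\neq2$ and $\omega(t)=\log^{-s}(e+1/t)$, $s>0$, superposition holds exactly when $s>1$. In particular, it holds whenever $u_1$ and $u_2$ are H\"older continuous in $\overline\Omega$.
\end{remark}

We prove here the ``if'' part of Theorem \ref{main}. The converse is Theorem \ref{non} below.

\subsection{Proof of the superposition principle}

\begin{lemma}\label{exist}
Let $f,g\ge0$ be such that $f+g$ is a datum. If $P(f,g)$ has a positive supersolution $z\in C(\overline\Omega)$ with $z=0$ on $\partial\Omega$, then it has a solution $u\le z$.
\end{lemma}

\begin{proof}
Take a ball $B\Subset\Omega$ on which $f+g\not\equiv0$, and let $\phi\in W^{1,p}_0(\Omega)$ solve $-\Delta_p\phi=(f+g)\chi_B$. Then $z\ge c\phi>0$ by comparison. For $\underline u=\varepsilon\phi^\sigma$ we have
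\[
-\Delta_p\underline u\le\varepsilon^{p-1-q}\sigma^{p-1}(f+g)\underline u^q .
\]
Thus, for $\varepsilon$ small, $\underline u\le\min(z,1)$ and $\underline u$ is a subsolution.

On a smooth open set $\Omega'\Subset\Omega$, replace $u$ by $\max(\underline u,\min(u,z))$ in the right hand side of \eqref{pb}, which then becomes bounded. The Schauder theorem gives a solution with boundary values $\underline u$. Testing with $(\underline u-u)^+$ and $(u-z)^+$ shows that $\underline u\le u\le z$. We let $\Omega'$ exhaust $\Omega$ and conclude by the interior estimates.
\end{proof}

\begin{lemma}\label{pot}
Let $\omega$ be a modulus satisfying \eqref{dini}, and let $h$ be a datum such that $\W^h(x,\delta(x)/4)\le C\omega(\delta(x))$ in $\Omega$. Then $-\Delta_p\phi=h$ has a positive solution $\phi\in\wloc\cap C(\overline\Omega)$ vanishing on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\phi_k\in W^{1,p}_0(\Omega)\cap C(\overline\Omega)$ solve $-\Delta_p\phi_k=h\chi_{\{\delta>1/k\}}$, and put $m(t)=\max_{\{\delta\le t\}}\phi_k$. We claim that there are $\lambda\in(0,1/8)$, $R$ and $C$, independent of $k$, such that
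\begin{equation}\label{three}
m(\lambda r)-m(\lambda^2r)\le\tfrac14\big(m(r)-m(\lambda^2r)\big)+C\omega(r)\qquad\text{for }r\le R.
\end{equation}

Fix $x$ with $\lambda^2r<\delta(x)\le\lambda r$. For $R$ small there is an exterior ball $B(z,r/4)$ touching $\partial\Omega$ at the point nearest to $x$. Let
\[
D=\{y\in\Omega:\ |y-z|<r,\ \delta(y)>\lambda^2r/2\},
\]
and let $\ell$ be the $p$-harmonic function of $|y-z|$ which equals $0$ at radius $r/4$ and $1$ at radius $r$. The ball $B(x,\lambda^2r/2)$ lies in $D$, and on it $\ell\le C_1\lambda$, with $C_1=C_1(N,p)$. For $\varepsilon>0$ put
\[
K=m(r)-m(\lambda^2r)+\omega(r)/\varepsilon,\qquad \tilde\phi=(\phi_k-m(\lambda^2r))/K .
\]
Since $\delta<r$ in $D$, we have $\tilde\phi\le\ell$ on $\partial D$. We rescale lengths so that $r=1$. Then $\tilde h=-\Delta_p\tilde\phi$ satisfies $\W^{\tilde h}(y,\lambda^2/8)\le C\varepsilon$ for $y\in D$, and a covering gives $\int_D\tilde h\le C_\lambda\varepsilon^{p-1}$.

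Let $\psi\in\ell+W^{1,p}_0(D)$ solve $-\Delta_p\psi=\tilde h$, so that $\psi\ge\max(\tilde\phi,\ell)\ge0$. We test the difference of the equations of $\psi$ and $\ell$ with $w=\min(\psi-\ell,1)$. Since $|\nabla\ell|\le C$, we get
\[
\int_D\min(|\nabla w|^2,|\nabla w|^p)\le C_\lambda\varepsilon^{p-1}.
\]
By the Poincar\'e inequality, $\inf_{B(x,\lambda^2/16)}(\psi-\ell)\le\lambda$ if $\varepsilon$ is small in terms of $\lambda$. Then \eqref{KM} gives
\[
\tilde\phi(x)\le\psi(x)\le c_0(C_1+1)\lambda+C\varepsilon\le\tfrac14,
\]
provided we choose first $\lambda$ and then $\varepsilon$ small. This proves \eqref{three}.

With $m_j=m(\lambda^jR)$, \eqref{three} yields $m_{j+1}-m_{j+2}\le\frac13(m_j-m_{j+1})+C\omega(\lambda^jR)$. Since $m_j\to0$, summation gives
\[
m_{i+1}\le\tfrac13m_i+C\sum_{j\ge i}\omega(\lambda^jR)\qquad(i\geq0),
\]
and the series converges by \eqref{dini}. As $h$ is bounded on $\{\delta\ge\lambda R\}$, we also have $m_0\le\max\phi_k\le m_1+C$. Therefore the $\phi_k$ are uniformly bounded, and $m_i\to0$ uniformly in $k$. Their increasing limit is the required function.
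\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
By \eqref{chain},
\begin{equation}\label{gpot}
-\Delta_p(u_2^{1/\sigma})\ge\sigma^{1-p}g .
\end{equation}
If $p=2$, the function $z=u_1+Ku_2^{1/\sigma}$ satisfies $-\Delta z\ge fz^{-\gamma}+K\sigma^{-1}g$. Since $q<1$, we have $z^q\le K\sigma^{-1}$ for $K$ large, and Lemma \ref{exist} applies.

Now let $p$ be arbitrary and assume \eqref{dini}. In $B(x,\delta(x)/4)$ we have $f\le C\omega(\delta(x))^{\gamma\theta}(-\Delta_pu_1)$. By the first inequality in \eqref{KM},
\[
\W^f(x,\delta(x)/4)\le C\omega(\delta(x))^{1-\theta}u_1(x)\le C\omega(\delta(x)).
\]
The same bound holds for $g$, by \eqref{gpot} and \eqref{KM}, and hence for $h=f+g$. Let $\phi$ be given by Lemma \ref{pot} and let $z=K\phi^\theta$. By \eqref{chain}, and since $\phi$ is bounded and $q<p-1$,
\[
-\Delta_pz\ge(K\theta)^{p-1}\phi^{-\gamma\theta}(f+g)\ge fz^{-\gamma}+gz^q
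\]
for $K$ large. We conclude again by Lemma \ref{exist}.
\end{proof}

\section{Nonexistence results}\label{S3}

Throughout this section $p\neq2$. The first result completes Theorem \ref{main}.

\begin{theorem}\label{non}
Let $\omega$ be a modulus which does not satisfy \eqref{dini}. Then there is an $\omega$-admissible pair $(f,g)$, with $f+g\le C\omega(\delta)^{p-1}\delta^{-p}$, such that $P(\varepsilon f,\varepsilon g)$ has no positive supersolution for any $\varepsilon>0$.
\end{theorem}

\begin{theorem}\label{weight}
There are $\alpha<p-1$ and a datum $h$ with
\[
h\le\delta^{-p},\qquad\int_\Omega h\,\delta^\alpha<\infty,
\]
such that, for all $\gamma\ge0$ and $0\le q<p-1$, neither $P(h,0)$ nor $P(0,h)$ has a positive supersolution.
\end{theorem}

\begin{remark}
The mechanism is as follows. Seen from a distance, a rapidly oscillating boundary value $\eta$ acts as a constant $\mm(\eta)$, and $\mm$ is not additive. So one can find two sequences of oscillations such that each has a negative effective mean, while their sum has a positive one. We add up each sequence, truncate the partial sums from above at $0$, and place a source where they are close to $0$. Taken alone, each sum drifts to $-\infty$, and its source has a bounded effect. Taken together they drift upwards, and the sources act at a fixed proportion of the scales.
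\end{remark}

\subsection{A nonlinear mean}

Let $\mathcal P$ be the space of Lipschitz $1$-periodic functions on $\R$. For $\eta\in\mathcal P$, $\tau\in\R$ and $T>0$, let $P_T[\eta,\tau](s,y)$ be the $p$-harmonic function in $\R\times(0,2T)$, $1$-periodic in $s$, which equals $\eta$ for $y=0$ and $\tau$ for $y=2T$.

\begin{lemma}\label{mean}
Every $\eta\in\mathcal P$ has a unique bounded, continuous, $1$-periodic extension $\Phi_\eta$ to $\{y\ge0\}$ which is $p$-harmonic for $y>0$. As $y\to\infty$, $\Phi_\eta$ tends uniformly to a constant $\mm(\eta)$, and
\begin{equation}\label{strip}
P_T[\eta,\tau](\cdot,T)\to\tfrac12(\mm(\eta)+\tau)\quad\text{uniformly as }T\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Any limit of $P_T[\eta,\tau]$ along a sequence $T\to\infty$ is such an extension. Every such extension $\Phi$ satisfies $|\nabla\Phi|\le C/y$. If $\Phi'$ is another one, we test the difference of the equations with $(\Phi-\Phi'-\varepsilon)^+$ on $(0,1)\times(0,Y)$. The boundary term is $O(Y^{1-p})$, so $\Phi\le\Phi'+\varepsilon$. Uniqueness follows.

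Comparison with affine functions of $y$ shows that $\max_s\Phi_\eta(s,y)$ is convex in $y$. Being bounded, it has a limit $\mm(\eta)$, and the oscillation of $\Phi_\eta(\cdot,y)$ is $O(1/y)$. Given $\varepsilon>0$, we can thus fix $Y$ such that $|P_T[\eta,\tau](\cdot,Y)-\mm(\eta)|<\varepsilon$ for all large $T$. Comparison with affine functions for $Y<y<2T$ gives \eqref{strip}.
\end{proof}

The functional $\mm$ is invariant under translations, $|\mm(\eta)|\le\max|\eta|$, and $\mm(a\eta+b)=a\mm(\eta)+b$ for all $a,b\in\R$. The assumption $p\ne2$ enters only through the next result.

\begin{theorem}[Wolff \cite{wo} for $p>2$, Lewis \cite{le} for $p<2$; see also \cite{lmw}]\label{wolff}
There is $\eta\in\mathcal P$ such that $\mm(\eta)\ne\int_0^1\eta$.
\end{theorem}

\begin{corollary}\label{patterns}
There are $\eta_1,\eta_2\in\mathcal P$ with $\mm(\eta_1)=\mm(\eta_2)=0$ and $\mm(\eta_1+\eta_2)=18$. There is also $\eta\in\mathcal P$ with $\int_0^1\eta=0$ and $\mm(\eta)=9$.
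\end{corollary}

\begin{proof}
The second statement follows from Theorem \ref{wolff} by adding a constant and multiplying by a real number. The averages $\frac1k\sum_{j=1}^k\eta(\cdot+j/k)$ tend uniformly to $0$. If $\mm$ were additive, it would take the value $9$ on all of them, which is impossible. Hence $\mm(\eta_1+\eta_2)\ne\mm(\eta_1)+\mm(\eta_2)$ for some pair, and we normalize in the same way.
\end{proof}

\subsection{A single boundary layer}

We fix $\bar x\in\partial\Omega$ and coordinates in which the inner normal at $\bar x$ is the last coordinate vector. Let $B^*$ be a ball centred at $\bar x$ in which the signed distance from $\partial\Omega$, positive in $\Omega$, has $x_N$-derivative at least $9/10$. We also fix $\zeta\in C_c^\infty(B^*)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\bar x$.

In the next lemma $b$ is a slowly varying boundary value, and $a\psi$ is an oscillation at scale $r$ added to it. The estimates are relative to the local amplitude $a$, on which no uniform lower bound is assumed.

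\begin{lemma}\label{layer}
Let $\mathcal E\subset\mathcal P$ be a finite set on which $\mm$ vanishes, and let $L\ge1$. There are $T>2$, $\Lambda\ge1$, $C$ and $M_0>2T$ with the following property. Let $M\ge M_0$, $0<r\le1/M$ and $\eta\in\mathcal E$. Let $a>0$, $b$, $\psi$ and $0\le\rho\le1$ be locally Lipschitz functions on $\RN$ such that
\begin{equation}\label{slow}
|\nabla a|+|\nabla b|\le\frac{La}{Mr},\qquad|\nabla\rho|\le\frac{L}{Mr},\qquad|\psi|+r|\nabla\psi|\le L .
\end{equation}
Assume one of the following:
\begin{itemize}
\item[(A)] $\psi\le\zeta\,\eta(x_1/r)-5$ everywhere, and $\kappa=1/M$, $\iota=1$;
\item[(B)] $\psi\ge\zeta\,\eta(x_1/r)+5$ on $\{\rho<1/2\}$, and $\kappa=\Lambda$, $\iota=-1$.
\end{itemize}
Then the solution of
\[
\begin{cases}
-\Delta_pv=(\kappa a\rho)^{p-1}r^{-p}\chi_{\{r<\delta<2r\}} & \text{in }\Omega_{2Tr},\\
v=b+a\psi & \text{on }\partial\Omega,\\
v=b+\iota a & \text{on }\Omega\cap\{\delta=2Tr\}
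\end{cases}
\]
satisfies
\begin{itemize}
\item[(i)] $|v-b|\le Ca$ in $\Omega_{2Tr}$;
\item[(ii)] $|v-b-a\psi|\le a/5$ where $\delta\le2Tr/M$;
\item[(iii)] $\iota(v-b)\le-a$ where $\delta=Tr$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: choice of $T$ and $\Lambda$.} By comparison, $P_T$ is $1$-Lipschitz with respect to its boundary values in the uniform norm. So \eqref{strip} is uniform on compact sets of boundary values, and there is $T>2$ such that
\begin{equation}\label{chooseT}
\big|P_{T'}[z\eta-5\iota,\iota](\cdot,T')+2\iota\big|\le\tfrac12
\end{equation}
for all $T'\ge T/2$, $z\in[0,1]$, $\eta\in\mathcal E$ and $\iota=\pm1$. Let $G>0$ solve $-(|G'|^{p-2}G')'=\chi_{(1,2)}$ in $(0,2T)$, with $G(0)=G(2T)=0$. We take $\Lambda\ge1$ such that $\Lambda G(T)/2\ge L+2$.

\textbf{Step 2: proof of (i) and (ii).} Fix $x_0$ in the closure of $\Omega_{2Tr}$ and set
\[
w(y)=\frac{v(x_0+ry)-b(x_0)}{a(x_0)},\qquad d(y)=\frac{\delta(x_0+ry)}{r},\qquad\varepsilon=\frac LM .
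\]
Integrating \eqref{slow} along segments we find
\begin{equation}\label{growth}
e^{-\varepsilon|y|}\le\frac{a(x_0+ry)}{a(x_0)}\le e^{\varepsilon|y|},\qquad\frac{|b(x_0+ry)-b(x_0)|}{a(x_0)}\le e^{\varepsilon|y|}-1 .
\end{equation}
Hence $0\le-\Delta_pw\le(\Lambda e^{\varepsilon|y|})^{p-1}$ in the rescaled layer, and $|w|\le(L+1)e^{\varepsilon|y|}$ on its boundary.

Let $E(y)=\exp(\varepsilon\sqrt{1+|y|^2})$ and $Z=E\sqrt{1+d}$. In the layer we have $0<d<2T$, $|\nabla d|=1$ and $|D^2d|\le Cr$, so that
\[
\frac{\nabla Z}{E}=\frac{\nabla d}{2\sqrt{1+d}}+O(1/M),\qquad
\frac{D^2Z}{E}=-\frac{\nabla d\otimes\nabla d}{4(1+d)^{3/2}}+O(1/M).
\]
For $M$ large it follows that $-\Delta_pZ\ge cE^{p-1}$, with $c=c(p,T)$. By comparison,
\begin{equation}\label{bound}
|w(y)|\le Ce^{\varepsilon|y|},
\end{equation}
with $C$ independent of $M$. At $y=0$ this is (i).

On each unit ball, $w$, its right hand side and the Lipschitz constant of its boundary values are now bounded in terms of $e^{\varepsilon|y|}$, and the rescaled boundaries are uniformly $C^2$. Thus $w$ satisfies a corresponding H\"older estimate up to the boundary. If $\delta(x)\le2Tr/M$, we take as $x_0$ the boundary point nearest to $x$ and obtain $|v-b-a\psi|(x)\le Ca(x)M^{-\alpha_0}$, for some $\alpha_0>0$. This gives (ii) for $M$ large.

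\textbf{Step 3: proof of (iii).} Suppose that (iii) fails along a sequence $M_k\to\infty$, at points $x_k$. We may assume that $\eta$ and $\iota$ are fixed. Define $w_k$ as in Step 2, with base point the point $x_k'\in\partial\Omega$ nearest to $x_k$. Along a subsequence, $x_k'\to x'$ and the first coordinate of $x_k'/r_k$ converges modulo $1$ to some $s_0$. Moreover the rescaled $\psi_k$ converge locally uniformly, and the rescaled $\rho_k$ converge locally uniformly to a constant $\rho_\infty$.

Let $\nu$ be the inner normal at $x'$. By \eqref{growth}, \eqref{bound} and the regularity estimates, a further subsequence of $w_k$ converges to a bounded, uniformly continuous function $w$ on the slab $\{0\le y\cdot\nu\le2T\}$. On the upper face $w=\iota$, and on the lower face $w$ is the limit of the $\psi_k$. Furthermore
\begin{equation}\label{contra}
\iota\,w(T\nu)\ge-1 .
\end{equation}
In case (A) $w$ is $p$-harmonic. In case (B), $-\Delta_pw=(\Lambda\rho_\infty)^{p-1}\chi_{\{1<y\cdot\nu<2\}}$.

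Although the slab is unbounded, $w$ can be compared with continuous sub- and supersolutions which are invariant under a lattice of full rank in $\nu^\perp$. Indeed, the supremum of the translates of $w$ by the lattice is continuous and periodic. It is a locally uniform limit of finite maxima of solutions, hence a subsolution. Likewise the infimum is a periodic supersolution. The usual comparison principle then applies on the compact quotient.

Let $z=\zeta(x')$. If $z>0$, then $\vartheta=\sqrt{1-\nu_1^2}\ge1/2$ by the choice of $B^*$. Writing $y'$ for the projection of $y$ on $\nu^\perp$, we set
\[
P(y)=P_{\vartheta T}[z\eta-5\iota,\iota]\,(y_1'+s_0,\ \vartheta\,y\cdot\nu).
\]
The two arguments have orthogonal gradients of the same length $\vartheta$, so $P$ is $p$-harmonic. It is also invariant under a lattice. If $z=0$, we let $P$ be the affine function of $y\cdot\nu$ equal to $-5\iota$ on the lower face and to $\iota$ on the upper face. In both cases $\iota P(T\nu)\le-3/2$, by \eqref{chooseT}.

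In case (A) we have $w\le P$ on both faces, hence in the slab. In case (B) with $\rho_\infty<1/2$, the lower bound on $\psi_k$ holds on every bounded set of the rescaled variables for $k$ large, and so $w\ge P$. In case (B) with $\rho_\infty\ge1/2$ we have $w\ge-L+\frac\Lambda2G(y\cdot\nu)$, and so $w(T\nu)\ge2$. Each of these conclusions contradicts \eqref{contra}.
\end{proof}

We next explain how layers are \emph{pasted}. Put
\[
r_n=M^{-n},\qquad E_n=\{x\in\Omega:r_n<\delta(x)<2r_n\}.
\]
Let $v_k\in C(\overline\Omega)$ be $p$-harmonic in $\Omega$. For $n>k$, let $v_n$ be given by Lemma \ref{layer} with $(r,a,b,\psi,\rho)=(r_n,a_n,b_{n-1},\psi_n,\rho_n)$, always in the same case, where $b_n=b_{n-1}+a_n\psi_n$. Assume that
\begin{equation}\label{match}
|v_{n-1}-b_{n-1}|<a_n\quad\text{where }\delta\le2Tr_n .
\end{equation}
For $n>k+1$, this follows from (ii) as soon as $a_n\ge a_{n-1}/4$. By \eqref{match} and (iii), $\iota(v_n-v_{n-1})$ is positive where $\delta=2Tr_n$ and negative where $\delta=Tr_n$. In case (A) we define
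\[
v=\begin{cases}
v_k & \text{where }\delta\ge2Tr_{k+1},\\
\min(v_{n-1},v_n) & \text{where }Tr_n\le\delta\le2Tr_n,\\
v_n & \text{where }2Tr_{n+1}\le\delta\le Tr_n,
\end{cases}
\]
and in case (B) we replace the minimum by the maximum. If the sequence ends at an index $n^*$, we use $v_{n^*}$ on all of $\{\delta\le Tr_{n^*}\}$.

Near each interface, $v$ coincides with one of the functions $v_n$. Since $T>2$ and $M>2T$, both $v_{n-1}$ and $v_n$ are $p$-harmonic where they compete, and $v=v_n$ on $E_n$. Therefore $v\in\wloc\cap C(\Omega)$ and
\begin{equation}\label{paste}
\iota\Big(-\Delta_pv-\sum_n(\kappa a_n\rho_n)^{p-1}r_n^{-p}\chi_{E_n}\Big)\ge0\quad\text{in }\Omega .
\end{equation}

\subsection{Construction of the data}\label{S33}

Let $\omega$ be a modulus which does not satisfy \eqref{dini}, and let $\eta_1,\eta_2\in\mathcal P$ satisfy
\[
\mm(\eta_1+\eta_2)=18 .
\]
Put $\Xi=6+\max_i\max|\eta_i|$ and $t=\Xi^{-2}$. We apply Lemma \ref{layer} to the set
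\[
\mathcal E=\{\eta_1-\mm(\eta_1),\ \eta_2-\mm(\eta_2),\ \eta_1+\eta_2-18\}
\]
and to a large $L$ depending only on $\eta_1,\eta_2,\zeta$. This is consistent, because the constants in the verifications of \eqref{slow} below depend only on these three functions.

We then fix an integer $M\ge\max(M_0,4,2\Lip\eta_1)$ and set $\omega_n=\omega(r_n)$. We have $\sum\omega_n=\infty$ and $\omega_{n+1}/\omega_n\to1$. We choose $n_0\ge1$ such that $(\omega_{n+1}/\omega_n)^\sigma\ge1/2$ for $n\ge n_0$.

For $i=1,2$ and $n>n_0$ we define on $\RN$
\[
\xi^i_n(x)=\zeta(x)\eta_i(x_1/r_n)-6,\qquad\beta^i_{n_0}=0,\qquad\beta^i_n=\min(\beta^i_{n-1}+\xi^i_n,\,0).
\]
Then
\begin{equation}\label{beta}
\beta_n^i\le0,\qquad-\Xi\le\beta^i_n-\beta^i_{n-1}\le\xi_n^i\le\Xi,\qquad\Lip\beta^i_n\le\sum_{n_0<j\le n}\Lip\xi^i_j\le\frac C{r_n}.
\end{equation}
Our data will be multiples of
\[
F_i=\sum_{n>n_0}\big(\omega_ne^{t\beta^i_{n-1}}\big)^{p-1}r_n^{-p}\chi_{E_n}\le2^p\omega(\delta)^{p-1}\delta^{-p}.
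\]

\begin{proposition}\label{super}
Assume that $\mm(\eta_i)=0$ and let $s\in\{1,\sigma\}$. There is $U\in\wloc\cap C(\Omega)$ such that
\[
0<U\le\omega(\delta)^s,\qquad-\Delta_pU\ge c\,\omega(\delta)^{(s-1)(p-1)}F_i .
\]
\end{proposition}

\begin{proof}
We omit the index $i$. Take
\[
b_n=\omega_n^se^{t\beta_n},\qquad a_n=tb_{n-1},\qquad\psi_n=\frac1t\Big(\frac{b_n}{b_{n-1}}-1\Big),\qquad\rho_n=1 .
\]
Since $t\Xi\le1/6$, \eqref{beta} gives $1/4\le b_n/b_{n-1}\le2$, and it also gives \eqref{slow}. Moreover
\[
\psi_n\le\frac{e^{t\xi_n}-1}{t}\le\xi_n+t\xi_n^2\le\zeta\,\eta(x_1/r_n)-5,
\]
so we are in case (A).

We paste the layers for all $n>n_0$, starting from the constant $v_{n_0}=b_{n_0}$. Condition \eqref{match} is trivial for $n=n_0+1$, and it holds afterwards because $a_n\ge a_{n-1}/4$. Each $v_n$ is positive by the minimum principle, and $v_n\le C\omega_n^s$ by (i). Thus $0<v\le C\omega(\delta)^s$. By \eqref{paste}, a small multiple of $v$ has the stated properties.
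\end{proof}

\begin{proposition}\label{sub}
There is a ball $B_0\Subset\Omega$ such that, for every $\varepsilon>0$, one can find $v\in\wloc\cap C(\overline\Omega)$ with
\[
-\Delta_pv\le\varepsilon(F_1+F_2),\qquad v\le4\ \text{in }\Omega,\qquad v\le0\ \text{on }\partial\Omega,\qquad v\ge1\ \text{in }B_0 .
\]
\end{proposition}

\begin{proof}
Fix a smooth function $D$ on $\RN$ with $D\le2=D(\bar x)$ and $D=-70$ on $\{\zeta<1\}$. Let $H$ be $p$-harmonic in $\Omega$ with $H=D$ on $\partial\Omega$. Then $H\le2$, and $H\ge1$ on some ball $B_0\Subset\Omega$.

Since $\sum\omega_n=\infty$, the sequence $k^2\omega_k$ is unbounded. We choose $k>n_0$ such that both $k$ and $k^2\omega_k$ are large. We put $v_k=H$, $b_k=D$, $a_n=\omega_n/(k^2\omega_k)$ for $n\ge k$, and, for $n>k$,
\[
\psi_n=\sum_{i=1}^2(\beta^i_n-\beta^i_{n-1})+18(1-\zeta)-1,\qquad\rho_n=\max_{i=1,2}e^{t\beta^i_{n-1}},\qquad b_n=b_{n-1}+a_n\psi_n .
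\]

Let us check the hypotheses of Lemma \ref{layer}. The bounds on $\psi_n$ and $\rho_n$ follow from \eqref{beta}. The ratio $a_j/r_j$ at least doubles at each step, and $\Lip D\le a_k/r_k$ for $k$ large. Hence
\[
\Lip b_{n-1}\le C\sum_{j=k}^{n-1}\frac{a_j}{r_j}\le\frac{Ca_n}{Mr_n},
\]
which completes \eqref{slow}. At a point where $\rho_n<1/2$, both $\beta^i_{n-1}$ are smaller than $-\Xi$. There no truncation occurs in the definition of $\beta^i_n$, and
\[
\psi_n=\xi_n^1+\xi_n^2+18(1-\zeta)-1=\zeta\,(\eta_1+\eta_2-18)(x_1/r_n)+5 .
\]
Thus we are in case (B). Condition \eqref{match} holds for $n=k+1$ if $k$ is large, because $H$ is H\"older continuous in $\overline\Omega$ and $a_{k+1}\ge1/(2k^2)$. It holds afterwards because $a_n\ge a_{n-1}/2$.

We now estimate the boundary values $b_n$. Since $a_j$ is nonincreasing and $-\Xi j\le\beta_j^i\le0$, summation by parts gives
\[
\sum_{j=k+1}^na_j(\beta^i_j-\beta^i_{j-1})=a_n\beta^i_n+\sum_{j=k+1}^{n-1}(a_j-a_{j+1})\beta^i_j-a_{k+1}\beta^i_k\le\frac\Xi k .
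\]
With $A_n=\sum_{j=k+1}^na_j$ and $k\ge2\Xi$, we deduce
\[
b_n\le D+1+\big(18(1-\zeta)-1\big)A_n .
\]
As $\sum a_j=\infty$, there is a first index $n^*$ with $A_{n^*}\ge3$, and $A_{n^*}\le4$. Considering separately $\{\zeta=1\}$ and $\{\zeta<1\}$, we find that $b_n\le3$ for $n\le n^*$ and that $b_{n^*}\le0$.

Let $v$ be obtained by pasting the layers up to $n^*$. Then $v=b_{n^*}\le0$ on $\partial\Omega$. For $k$ large, $v\le3+Ck^{-2}\le4$ by (i), and $v=H\ge1$ in $B_0$. Finally, \eqref{paste} gives
\[
-\Delta_pv\le\Big(\frac{\Lambda}{k^2\omega_k}\Big)^{p-1}(F_1+F_2)\le\varepsilon(F_1+F_2).\qedhere
\]
\end{proof}

\begin{corollary}\label{nosuper}
Let $c>0$, $\gamma'\ge0$ and $0\le q'<p-1$. No positive $u\in\wloc$ satisfies
\[
-\Delta_pu\ge c\,(F_1+F_2)\min(u^{-\gamma'},u^{q'})\quad\text{in }\Omega .
\]
\end{corollary}

\begin{proof}
Suppose that $u$ does, and let $U=u^{1-q'/(p-1)}$. By \eqref{chain},
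\[
-\Delta_pU\ge c'(F_1+F_2)\min(u^{-\gamma'-q'},1).
\]
Given $K>0$, the right hand side is at least $c_K(F_1+F_2)$ on $\{U<4K\}$, for some $c_K>0$. Let $v$ be given by Proposition \ref{sub} with $\varepsilon=c_KK^{1-p}$.

For $\tau>0$, the function $(Kv-\tau-U)^+$ is bounded, has compact support in $\Omega$, and vanishes outside $\{U<4K\}$. We use it to test the inequalities satisfied by $Kv$ and $U$. The strict monotonicity of $|\xi|^{p-2}\xi$ shows that it is zero. Hence $U\ge Kv\ge K$ a.e.\ in $B_0$. Since $K$ is arbitrary, this is a contradiction.
\end{proof}

\subsection{Proof of the nonexistence results}

\begin{proof}[Proof of Theorem \ref{non}]
We carry out the construction with the pair $\eta_1,\eta_2$ of Corollary \ref{patterns}. Let $U_1$ and $U_2$ be given by Proposition \ref{super} for $(i,s)=(1,1)$ and $(i,s)=(2,\sigma)$, respectively. By \eqref{chain}, for a small $c>0$,
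\[
-\Delta_p(U_1^\theta)\ge cF_1(U_1^\theta)^{-\gamma},\qquad-\Delta_pU_2\ge c\,\omega(\delta)^{q\sigma}F_2\ge cF_2U_2^q .
\]
Put $f=cF_1$ and $g=cF_2$. By Lemma \ref{exist}, $P(f,0)$ and $P(0,g)$ have solutions $u_1\le U_1^\theta\le\omega(\delta)^\theta$ and $u_2\le U_2\le\omega(\delta)^\sigma$. So $(f,g)$ is $\omega$-admissible. A positive supersolution of $P(\varepsilon f,\varepsilon g)$ would contradict Corollary \ref{nosuper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
Let $\eta$ be as in Corollary \ref{patterns}. We carry out the construction of Section \ref{S33} with $\eta_1=\eta_2=\eta$, $\sigma=1$ and $\omega(r)=1/\log(e+1/r)$. Then $F_1=F_2$. We set $h=2^{-p}F_1\le\delta^{-p}$ and write $\beta_n=\beta_n^1$. Nonexistence follows from Corollary \ref{nosuper}, so it remains to estimate the integral of $h$.

Let $\tau=t\min(1,p-1)$ and $Q=e^{\tau\eta}$. Since $\int_0^1\eta=0$ and $M\ge2\Lip\eta$, we have $\int_0^1Q\le1+\tau$ and $\Lip Q\le\tau M$. Thus, for every continuous $1$-periodic function $R\ge0$,
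\[
\int_0^1Q(s)R(Ms)\,ds=\int_0^1R(s)\,\frac1M\sum_{l=0}^{M-1}Q\Big(\frac{s+l}M\Big)ds\le e^{2\tau}\int_0^1R .
\]
By iteration, $S_n(s)=\sum_{j=n_0+1}^n\eta(M^js)$ satisfies $\int_0^1e^{\tau S_n}\le e^{2\tau(n-n_0)}$.

By \eqref{beta} we have $\beta_n\le0$ and $\beta_n\le\zeta S_n(x_1)-6(n-n_0)$. Therefore
\[
e^{t(p-1)\beta_n}\le e^{\tau\beta_n}\le e^{-6\tau(n-n_0)}\big(1+\chi_{B^*}e^{\tau S_n(x_1)}\big).
\]
Now $|E_{n+1}|\le Cr_{n+1}$, and every line parallel to the $x_N$-axis meets $E_{n+1}\cap B^*$ in a set of length at most $2r_{n+1}$. The Fubini theorem gives
\[
\int_{E_{n+1}}h\le Ce^{-4\tau n}r_{n+1}^{1-p}.
\]
Consequently $\int_\Omega h\delta^\alpha<\infty$ for every $\alpha>p-1-4\tau/\log M$.
\end{proof}

\subsection{A concluding remark}

Taking $\gamma=q=0$ in Theorem \ref{non}, we see that for $p\neq2$ the data $h$ for which $-\Delta_pu=h$ has a nonnegative solution in $\Omega$ do not form a convex cone. Every sufficient condition which is stable under sums, such as membership in a weighted Lebesgue or Morrey space or the validity of a trace inequality, therefore misses some of them.

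We do not obtain an intrinsic description of this class. Nor do we determine the infimum of the exponents $\alpha$ allowed in Theorem \ref{weight}. In particular, our argument does not decide whether $\int_\Omega h\delta<\infty$ is sufficient for existence when $p>2$.

\end{document}
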